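\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\om{\omega}
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cK{\mathcal K}
\def\tm{\tilde m}
\DeclareMathOperator{\osc}{osc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Critical alignment prevents shocks]{Absence of shocks for the
critical $1D$ Euler-alignment system with polytropic pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Euler-alignment system with the critical kernel
$\mu/(\pi x^2)$ and the pressure $\kappa\rho^\gamma/\gamma$. For $\gamma=3$
and $\mu^2\ne4\kappa$, we prove that smooth solutions of any size stay smooth
as long as no vacuum forms. If $\mu^2>4\kappa$, all compressive data give
global smooth solutions. For $1\le\gamma<3$, shocks are excluded under an
explicit condition, which any smooth data satisfy when $\mu$ is small enough.
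\end{abstract}
\maketitle

\section{Introduction and main results}

The Euler-alignment system describes a flock whose members adjust their
velocities to those of their neighbors. On the line, and in the presence of
pressure, it reads
\begin{equation}\label{ea}
\left\{
\aligned
&\rho_t+(\rho u)_x=0,\\
&u_t+uu_x+\frac{p(\rho)_x}{\rho}=\frac\mu\pi\,P.V.\int_\R
\frac{u(y)-u(x)}{|x-y|^{1+\alpha}}\,\rho(y)\,dy,
\endaligned
\right.
\end{equation}
where $p(\rho)=\kappa\rho^\gamma/\gamma$, $\kappa,\mu>0$ and $0<\alpha<2$.
Without the right hand side this is isentropic gas dynamics, in which smooth
solutions develop shocks. The basic question is whether alignment prevents
them.

In the pressureless case $\kappa=0$ it does: Shvydkoy and Tadmor \cite{ST}
for $\alpha\ge1$, and Do, Kiselev, Ryzhik, and Tan \cite{DKRT} for
$\alpha<1$, proved global regularity for all smooth periodic data with
positive density. Their arguments use a transported quantity that the
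pressure destroys. For $\kappa>0$, global smooth solutions close to a
constant state were constructed in \cite{CTT,BMTX,BTX} (see \cite{CJ} for
recent work and further references). For large data, Constantin, Drivas, and
Shvydkoy \cite{CDS} showed that if $\frac53<\alpha<2$, then the solution
stays smooth as long as no vacuum forms.

Our goal is to prove the same at the critical order $\alpha=1$, which is
fixed from now on. At this order the system is invariant under
$(x,t)\mapsto(rx,rt)$, so alignment gains nothing on the steepening of waves
at small scales. For the scalar Burgers equation, the critical case was
settled in \cite{KNS}. The system \eqref{ea}, however, has no visible maximum
principle and no dissipation in its first equation.

We call the data \emph{smooth} if $\inf\rho_0>0$, the function $u_0$ is
bounded, and $\rho_0-\bar\rho$ and $u_0'$ belong to
$H^\infty=\bigcap_kH^k(\R)$ for some constant $\bar\rho$. Since \eqref{ea} is
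a symmetrizable hyperbolic system with a dissipative right hand side, the
usual energy method gives a unique local solution with $\rho>0$ and with
$\rho-\rho_0$, $u-u_0$ smooth in $t$ with values in $H^\infty$. It can be
continued while $\|1/\rho\|_\infty$ and the Sobolev norms stay bounded (see
\cite{CTT}; if $u_0$ does not decay, one takes $u-u_0$ as the unknown). We
denote its maximal time of existence by $T$. We write $H$ for the Hilbert
transform, $\Lambda=H\partial_x=(-\partial_x^2)^{1/2}$, and
$H\rho=H(\rho-\bar\rho)$.

The first two theorems concern $\gamma=3$, the exponent of the monatomic gas
in one dimension.

\begin{thm}\label{thm1}
Let $\gamma=3$ and $\mu^2\ne4\kappa$. Then, for any smooth data,
\begin{equation}\label{alt}
\text{either}\quad T=\infty\quad\text{or}\quad\inf_{\R\times[0,T)}\rho=0.
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
Let $\gamma=3$ and $\mu^2>4\kappa$. Suppose that the smooth data satisfy
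$u_0'\le a\Lambda\rho_0$, where $a$ is one of the roots of
$a(\mu-a)=\kappa$. Then $T=\infty$, $\rho\ge\inf\rho_0$, and
$\|u_x\|_\infty$ is bounded uniformly in time.
\end{thm}

Theorem \ref{thm2} covers a constant density with an arbitrary smooth
decreasing velocity, which is the standard example of shock formation for
$\mu=0$. The third theorem treats smaller exponents, including the isothermal
gas.

\begin{thm}\label{thm3}
Let $1\le\gamma<3$ and $\rho^*=((\gamma+1)\kappa/\mu^2)^{1/(3-\gamma)}$. Then
\eqref{alt} holds for all smooth data such that $\sup\rho_0<\rho^*$ and
\begin{equation}\label{cond}
\osc\Bigl(u_0-\frac\mu2H\rho_0\Bigr)<
\int_{\sup\rho_0}^{\rho^*}\sqrt{4\kappa s^{\gamma-3}-\mu^2}\,ds.
\end{equation}
\end{thm}

The right hand side of \eqref{cond} tends to $+\infty$ as $\mu\to0$. So
Theorem \ref{thm3} applies to any given smooth data once the alignment is
weak enough. Outside the setting of Theorem \ref{thm2}, we do not know
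whether vacuum can form in finite time.

The proofs start from an identity for the Hilbert transform. It shows that
subtracting a multiple of $H\rho$ from $u$ moves part of the dissipation to
the first equation, and changes the pressure only by a multiple of $\rho^3$.
If the alignment is strong, we cancel the pressure in two different ways and
propagate a modulus of continuity by the method of Kiselev, Nazarov, and
Volberg \cite{KNV}. If it is weak, we share the dissipation equally between
the two equations and use convex invariant regions. In both cases the
following lemma completes the argument.

\begin{lemma}\label{cont}
Suppose that $T<\infty$. Then there is no $\beta\in(0,1)$ such that $\rho$,
$1/\rho$, and the $C^\beta$ seminorms in $x$ of $\rho$ and $u$ are all
bounded on $[0,T)$.
\end{lemma}

This is an energy estimate, and we postpone it to the appendix.

\section{Redistributing the dissipation}

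Put $D_t=\partial_t+u\partial_x$, $Y=H\rho$, $v=1/\rho$, and
$$
Lf(x)=\frac1\pi\,P.V.\int_\R\frac{f(z)-f(x)}{(z-x)^2}\,\rho(z)\,dz
=f\Lambda\rho-\Lambda(\rho f).
$$
We claim that
\begin{equation}\label{three}
D_tY=Lu,\qquad Lv=vY_x,\qquad LY=\rho\rho_x.
\end{equation}
To get the first identity, apply $H$ to the continuity equation. The second
one holds because $\rho v=1$. For the third, Cotlar's identity
$2H(fHf)=(Hf)^2-f^2$ with $f=\rho-\bar\rho$ gives
$2H(\rho Y)=Y^2-\rho^2+\bar\rho^2$. Differentiating, we obtain
$\Lambda(\rho Y)=Y\Lambda\rho-\rho\rho_x$.

Now fix $a\in\R$ and let $w=u-aY$. By \eqref{ea} and \eqref{three}, we have
$D_tw+vp_x=(\mu-a)Lu$ and $Lu=Lw+a\rho\rho_x$. Also $D_tv=vu_x=vw_x+aLv$.
Hence
\begin{equation}\label{split}
\left\{
\aligned
&D_tv-vw_x=aLv,\\
&D_tw+v\bigl(p(\rho)-\tfrac13a(\mu-a)\rho^3\bigr)_x=(\mu-a)Lw.
\endaligned
\right.
\end{equation}
The choice $a=\mu$ gives the quantity behind the pressureless theory
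\cite{DKRT,ST}. Intermediate values of $a$ play the role of Slemrod's change
of variables for capillary fluids \cite{Sl}; a pair of such effective
velocities is used for the Korteweg system in \cite{BH}.

We will need the following maximum principle. Let $f$ be smooth and bounded,
with $f(x,t)-f(x,0)\to0$ as $|x|\to\infty$ locally uniformly in $t$. If
$f_t+Bf_x\le bLf$ for some function $B$ and some constant $b\ge0$, then
$f\le\sup f(\cdot,0)$. Indeed, otherwise $f-\varepsilon t$ would, for small
$\varepsilon>0$, attain its maximum over some strip $\R\times[0,T']$ at a
positive time. At that point $f_t\ge\varepsilon$, $f_x=0$, and $Lf\le0$,
which is impossible.

\section{A two-point estimate for the alignment term}

The kernel of $L$ is not translation invariant, and we will have no
smallness for the oscillation of $\rho$. Fortunately, the whole effect of
this oscillation can be expressed through $Y$.

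\begin{lemma}\label{pair}
Let $\om$ be smooth and concave on $[0,\infty)$ with $\om(0)=0$. Let $f$ be
smooth and bounded, with $f(x')-f(y')\le\om(x'-y')$ for all $x'>y'$. Suppose
that equality holds for a pair $x>y$, and put $\xi=x-y$. If
$\rho\ge\rho_*\ge0$, then
$$
Lf(x)-Lf(y)\le-\frac{4\rho_*}\pi\Bigl(\frac{\om(\xi)}\xi-\om'(\xi)\Bigr)
-\om'(\xi)\bigl(Y(x)-Y(y)\bigr).
$$
\end{lemma}

\begin{proof}
Let $g(z)=f(z)-\om'(\xi)z$. For $z>y$, concavity gives
$f(z)\le f(y)+\om(z-y)\le f(x)+\om'(\xi)(z-x)$, that is, $g(z)\le g(x)$.
Similarly, $g(z)\ge g(y)$ for $z<x$. Also
$e=g(x)-g(y)=\om(\xi)-\xi\om'(\xi)\ge0$. Write $K_x=(z-x)^{-2}$ and
$K_y=(z-y)^{-2}$. Then
$$
(g(z)-g(x))K_x-(g(z)-g(y))K_y\le-e\min(K_x,K_y).
$$
To see this, write the left hand side as $(g(z)-g(x))(K_x-K_y)-eK_y$ when
$z\ge\frac{x+y}2$, and as $(g(y)-g(z))(K_y-K_x)-eK_x$ otherwise. Multiply by
$\rho(z)/\pi$ and integrate. On the left we get
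$Lf(x)-Lf(y)+\om'(\xi)(Y(x)-Y(y))$. It remains to note that
$\int\min(K_x,K_y)\,dz=4/\xi$.
\end{proof}

\section{Strong alignment: the case $\gamma=3$, $\mu^2>4\kappa$}

Let $d=\sqrt{\mu^2-4\kappa}$, $a_\pm=\frac12(\mu\pm d)$, and
$w_\pm=u-a_\pm Y$. For these two values of $a$ the pressure in \eqref{split}
vanishes, so
\begin{equation}\label{two}
D_tw_\pm=a_\mp Lw_\pm,\qquad Y=\frac{w_--w_+}d,\qquad
u=\frac{a_+w_--a_-w_+}d.
\end{equation}
By the maximum principle, $w_\pm$, $u$ and $Y$ are bounded uniformly in time.

Let $f$ be one of the four functions $\pm w_+$, $\pm w_-$. It solves
$D_tf=bLf$ with $a_-\le b\le\mu$. Consider
$$
\om(\xi)=\delta\log(1+N\xi),
$$
where $N>0$ is constant and $\delta>0$ may depend smoothly on time. The ratio
$(f(x)-f(y))/\om(x-y)$ extends continuously to the closed half-plane
$x\ge y$. It tends to $0$ at infinity, locally uniformly in time, because $f$
is bounded, $\om$ is unbounded, and $f_x$ vanishes at infinity. So if the
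ratio is initially less than $1$ and does not remain so, there is a first
time and a pair $x\ge y$ at which it equals $1$. We cannot have $x=y$: in
that case $f(x+\frac\xi2)-f(x-\frac\xi2)=\om'(0)\xi+O(\xi^3)$, which exceeds
$\om(\xi)$ for small $\xi$ because $\om''(0)<0$. Thus $\xi=x-y>0$ and
$f_x(x)=f_x(y)=\om'(\xi)$. Since $\partial_t\om(\xi)\le f_t(x)-f_t(y)$ at
that time, Lemma \ref{pair} yields
\begin{equation}\label{touch}
\partial_t\om(\xi)\le\om'(\xi)\bigl|(u+bY)(x)-(u+bY)(y)\bigr|
-a_-\rho_*\Bigl(\frac{\om(\xi)}\xi-\om'(\xi)\Bigr).
\end{equation}

Assume now that $\rho\ge\rho_*>0$ on $[0,T)$. Let $M_0$ be the larger of the
oscillations of $w_\pm(\cdot,0)$, and let $M_1$ be the larger of their
Lipschitz constants. We may assume that $M_0>0$. Choose
$$
\delta=\frac{a_-d\rho_*}{6\mu},\qquad N=\frac{M_1}\delta\,e^{M_0/\delta}.
$$
Then $\om(M_0/M_1)>M_0$, so all four ratios are initially less than $1$.
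Suppose that one of them reaches $1$, and take the first such time. Both
$w_+$ and $w_-$ still have modulus of continuity $\om$, so by \eqref{two} the
first term on the right in \eqref{touch} is at most $3\mu d^{-1}\om\om'$. On
the other hand,
$$
\frac\om\xi-\om'>\frac{\om\om'}{2\delta}.
$$
Indeed, with $s=\om/\delta$ we have $\xi\om'=\delta(1-e^{-s})$, and the
inequality becomes $\frac s2>\tanh\frac s2$. By the choice of $\delta$, the
right hand side of \eqref{touch} is negative, while the left hand side is
$0$. Hence the modulus is preserved, and
\begin{equation}\label{lip}
\|\partial_xw_\pm\|_\infty\le M_1\exp\Bigl(\frac{6\mu M_0}{a_-d\rho_*}\Bigr)
\qquad\text{on }[0,T).
\end{equation}

It follows that $u$ and $Y$ are bounded in $C^{1/2}$. The Hilbert transform
is bounded in the $C^{1/2}$ seminorm, so this seminorm of
$\rho=\bar\rho-HY$ is bounded too. By the continuity equation,
$\int\rho\,e^{-|x-x_0|}\,dx\le2\|\rho_0\|_\infty\exp(t\sup|u|)$ for every
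$x_0$. Therefore $\rho$ is bounded on finite time intervals, and Lemma
\ref{cont} gives $T=\infty$. This proves Theorem \ref{thm1} for
$\mu^2>4\kappa$.

To prove Theorem \ref{thm2}, take $f=u-aY$, which is initially
nonincreasing. Fix $T'<T$, and let $N=1$ and $\delta=\varepsilon e^{Bt}$,
where $B$ exceeds the Lipschitz constant of $u+bY$ on $[0,T']$. Since
$\xi\om'\le\om$, inequality \eqref{touch} with $\rho_*=0$ is impossible.
Letting $\varepsilon\to0$, we see that $f$ remains nonincreasing. Thus
$u_x\le a\Lambda\rho$ and $D_tv=vu_x\le aLv$. The maximum principle gives
$\rho\ge\inf\rho_0$, and the previous argument applies with
$\rho_*=\inf\rho_0$. The bound for $u_x$ follows from \eqref{two} and
\eqref{lip}.

\section{Weak alignment: the invariant region}

It remains to prove Theorem \ref{thm3} and the case $\mu^2<4\kappa$ of
Theorem \ref{thm1}. In the latter case we put $\rho^*=\infty$, so that
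\eqref{cond} holds for all data.

Take $a=\mu/2$ in \eqref{split}. Regard the new pressure
$q=p-\mu^2\rho^3/12$ as a function of $v$, and let
$$
c(v)^2=-q'(v)=\kappa\rho^{\gamma+1}-\tfrac14\mu^2\rho^4.
$$
This expression is positive and increasing in $\rho$ on $(0,\rho^*)$. So for
$v>1/\rho^*$ the speed $c(v)>0$ is decreasing, and any antiderivative
$\varphi$ of $-c$ is convex. Define the Riemann invariants
$$
Z_\pm=\varphi(v)\pm w.
$$
As long as $\sup\rho<\rho^*$, convexity gives $\varphi'(v)Lv\le L\varphi(v)$,
and therefore
$$
D_tZ_\pm\pm\rho c\,\partial_xZ_\pm\le\tfrac\mu2LZ_\pm.
$$
Thus $Z_\pm\le\sup Z_\pm(\cdot,0)$, as in the theory of Chueh, Conley, and
Smoller \cite{CCS}. Adding the two bounds, we get
$2\varphi(v)\le2\varphi(1/\sup\rho_0)+\osc w(\cdot,0)$. Since
$$
\frac d{d\rho}\,2\varphi(1/\rho)=\sqrt{4\kappa\rho^{\gamma-3}-\mu^2},
$$
condition \eqref{cond} bounds $\rho$ by a constant smaller than $\rho^*$. By
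continuity, these bounds hold on all of $[0,T)$.

Assume, for contradiction, that $T<\infty$ and $\inf\rho>0$. Then $\varphi(v)$
is bounded, hence so is $w$. So $U=(v,w)$ takes values in a rectangle
$\cK=[v_1,v_2]\times[-M,M]$ with $v_1>1/\rho^*$. In the mass coordinate $m$,
defined by $dm=\rho\,dx-\rho u\,dt$, the system \eqref{split} becomes
\begin{equation}\label{lag}
v_t-w_m=\cL v,\qquad w_t+q(v)_m=\cL w,
\end{equation}
where
$$
\cL f(m)=P.V.\int_\R\bigl(f(\tm)-f(m)\bigr)K\,d\tm,\qquad
K=\frac\mu{2\pi}\Bigl(\int_m^{\tm}v\Bigr)^{-2}.
$$
The kernel $K$ is symmetric and comparable to $|m-\tm|^{-2}$.

In the next three sections, $U$ is any solution of \eqref{lag} on
$\R\times[-1,0]$ that is smooth, has bounded derivatives, and takes values in
$\cK$. The constants $C$ depend only on $\cK,\gamma,\kappa,\mu$. If $U$ is
such a solution, then so is $U(rm,rt)$ for $0<r\le1$. The symmetry
$(m,w)\mapsto(-m,-w)$ exchanges $Z_+$ and $Z_-$, so it is enough to study
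$Z=Z_+$. We use the notation
$$
Q_r=[-r,r]\times[-r,0],\qquad\zeta(m)=\frac1{1+m^2},
$$
and write $\tilde f=f(\tm)$ and $\Delta f=f(m)-f(\tm)$. With this notation,
$\int f\cL g=-\frac12\iint\Delta f\,\Delta g\,K$.

\section{Exponential entropies}

The inequality for $Z$ combines a drift in nondivergence form with a rough
diffusion in divergence form. To put the drift in divergence form, we use
exponential entropies of the kind introduced by Lax \cite{Lax}.

For $k\ge1$, solve
$$
b_k'=k(b_k^2-c^2),\qquad b_k(v_2)=c(v_2),
$$
to the left of $v_2$. Since $c$ is decreasing, the constant $c(v_2)$ and the
function $c$ are lower and upper barriers. So $c(v_2)\le b_k\le c$ and
$b_k'\le0$ on $[v_1,v_2]$. Define $\varphi_k$ by $\varphi_k'=-b_k$ and
$\varphi_k(v_2)=\varphi(v_2)$, and let $Z_k=w+\varphi_k(v)$. Then $\varphi_k$
is convex and
\begin{equation}\label{close}
k|Z_k-Z|\le k\int_{v_1}^{v_2}(c-b_k)
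=\int_{v_1}^{v_2}\frac{-b_k'}{b_k+c}\le C.
\end{equation}
The equation for $b_k$ gives
$(b_ke^{kZ_k})_m=ke^{kZ_k}(b_kw_m-c^2v_m)$. By \eqref{lag} and convexity,
\begin{equation}\label{ent}
(e^{kZ_k})_t+(b_ke^{kZ_k})_m=ke^{kZ_k}(\cL w-b_k\cL v)\le ke^{kZ_k}\cL Z_k.
\end{equation}
Moser's iteration can be run over this family of inequalities.

\begin{lemma}\label{moser}
For $k\ge1$ and $0<s\le1$,
$$
\sup_{Q_{s/2}}e^{kZ}\le C\,\frac{k^2}{s^2}\iint_{Q_s}e^{kZ}.
$$
\end{lemma}

\begin{proof}
We first note that for $h\ge\tilde h>0$ and $\chi,\tilde\chi\ge0$, the
numbers $F=\chi h$ and $\tilde F=\tilde\chi\tilde h$ satisfy
\begin{equation}\label{elem}
(F^2-\tilde F^2)\log(h/\tilde h)\ge\tfrac12(F-\tilde F)^2-3B^2,
\qquad B=|\chi-\tilde\chi|\,h.
\end{equation}
If $F\ge\tilde F$, this follows from
$F\log(h/\tilde h)\ge\chi(h-\tilde h)\ge F-\tilde F-B$. If $F<\tilde F$, it
follows from $\tilde F-F\le B$ and
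$\tilde F\log(h/\tilde h)\le\tilde\chi h-\tilde F\le B$.

Let $j\ge1$, $h=e^{jZ_j/2}$, and $0<2\tau<r\le1$. Choose a cutoff
$0\le\chi\le1$ that equals $1$ on $Q_{r-2\tau}$, vanishes outside
$Q_{r-\tau}$, and has $|\nabla\chi|\le C/\tau$. Multiplying \eqref{ent} by
$\chi^2$, we obtain for $F=\chi h$
$$
\frac d{dt}\int F^2+\iint\Delta(F^2)\,\Delta(\log h)\,K
\le\frac C\tau\int_{-r}^rh^2.
$$
Since $|\Delta\log h|\le Cj$, the pairs with $|m-\tm|>\tau$ contribute
$O(j\tau^{-1}\int F^2)$ to the double integral. They contribute
$O(\tau^{-1}\int F^2)$ to $\iint(\Delta F)^2K$. The other pairs matter only
if $m,\tm\in[-r,r]$, and for them we use \eqref{elem}. The result is
$$
\frac d{dt}\|F\|_2^2+\frac1C\|F\|_{\dot H^{1/2}}^2
\le\frac{Cj}\tau\int_{-r}^rh^2.
$$
Together with $\|F\|_4^4\le C\|F\|_2^2\|F\|_{\dot H^{1/2}}^2$ and
\eqref{close}, this implies
$$
\iint_{Q_{r-2\tau}}e^{2jZ}\le\Bigl(\frac{Cj}\tau\iint_{Q_r}e^{jZ}\Bigr)^2.
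$$
Start from $r=s$ and iterate with $j=2^ik$ and $\tau=2^{-i-3}s$, $i\ge0$. The
accumulated constant is $\prod_i(C4^ik/s)^{2^{-i}}\le Ck^2/s^2$.
\end{proof}

\section{Lowering the Riemann invariants}

We now show that if $Z$ is noticeably below its local maximum on average,
then the maximum drops in a smaller rectangle. As in \cite{CCV}, the gain
comes from the long jumps of the diffusion.

\begin{lemma}\label{drop}
For every $\sigma\in(0,1)$ there are $\theta\in(0,1)$ and $R>1$ with the
following property. If $A\in Z(\cK)$, $Z\le A$ on $[-R,R]\times[-1,0]$, and
$\iint_{Q_1}(A-Z)\ge\sigma$, then $Z\le A-\theta$ on $Q_\theta$.
\end{lemma}

\begin{proof}
Subtracting a constant from $\varphi$, we may assume that $A=0$ and
$|Z|\le C$. Let $\ell$ be large, depending on $\sigma$, and put
$$
k=\ell^6,\qquad
\Psi(m)=2\ell\min\bigl(1,(|m|\ell^{-2}-1)_+\bigr)+\log(1+m^2).
$$
Then $|\Psi'|\le C$ and $\int(\Delta\Psi)^2K\,d\tm\le C$, uniformly in $m$
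and $\ell$. Let $S=kZ_k-\Psi$ and $I(t)=\int e^S\,dm$. By \eqref{ent},
$$
I'\le CI-\frac12\iint\Delta(e^S)(\Delta S+\Delta\Psi)K.
$$
We have $\Delta(e^S)=\Theta\,\Delta S$ with $0\le\Theta\le e^S+e^{\tilde S}$,
and $2\Delta S\,\Delta\Psi\ge-(\Delta S)^2-(\Delta\Psi)^2$. Using also that
$(1-e^{-y})y\ge y-1$ for $y\ge0$, we get
\begin{equation}\label{I}
I'\le CI-\frac14\iint\Delta(e^S)\Delta S\,K
\le CI-\frac12\iint e^S(\Delta S-1)_+K.
\end{equation}

Consider the set $G(t)=\{m:\ |m|\le2\ell^2,\ S(m,t)\ge-2\ell\}$. For
$2\ell^2<|m|\le R$ we have $e^S\le Ce^{-2\ell}\zeta$, and for $|m|>R$ we have
$e^S\le e^{Ck}\zeta$. So if $R$ is large enough, depending on $\ell$, then
$$
I\le C\qquad\text{and}\qquad
\int_{\R\setminus G}e^S\le I_0:=C\ell^2e^{-2\ell}.
$$
For $m\in G$ and $|\tm|\le1$, we have $K\ge\ell^{-4}/C$ and
$\Delta S-1\ge-k\tilde Z-C\ell$. Keep only these pairs in \eqref{I}, and let
$g(t)=-\int_{-1}^1Z\,dm\ge0$. We obtain
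$$
I'\le C_1I-\frac{\ell^2}C\,g\,(I-I_0)_+.
$$
Consequently $J=(e^{-C_1(t+1)}I-I_0)_+$ satisfies $J'\le-\ell^2gJ/C$ almost
everywhere.

Since $g\le C$, there is $s\in(0,1)$, depending on $\sigma$ but not on
$\ell$, such that $\int_{-1}^{-s}g\ge\sigma/2$. So for $t\in[-s,0]$ and large
$\ell$,
$$
I\le C\bigl(I_0+e^{-\sigma\ell^2/C}\bigr)\le C\ell^2e^{-2\ell}.
$$
On $[-1,1]$ we have $e^{kZ}\le Ce^S$. Therefore Lemma \ref{moser} gives
$$
\sup_{Q_{s/2}}e^{kZ}\le Cs^{-2}\ell^{14}e^{-2\ell}\le e^{-\ell}
$$
if $\ell$ is large enough. We can take $\theta=\min(s/2,\ell^{-5})$.
\end{proof}

Lemma \ref{drop} controls $Z_\pm$ only from above, so it does not give
continuity by itself. It does force $U$ to be nearly constant in the mean at
some scale. This use of convex subsolutions is in the spirit of Caffarelli's
work on elliptic systems \cite{Caf}. Define the excess $E(r)$ by
$$
E(r)^2=\min_{\bar U\in\R^2}\int_{-1}^0\!\int_\R
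|U(rm,rt)-\bar U|^2\zeta(m)\,dm\,dt.
$$

\begin{lemma}\label{small}
For every $\varepsilon>0$ there is $r_\varepsilon>0$, independent of $U$,
such that $E(r)\le\varepsilon$ for some $r\in[r_\varepsilon,1]$.
\end{lemma}

\begin{proof}
Given $\sigma$, let $r_i=(\theta/R)^i$ and $A_i^\pm=\max_{Q_{r_i}}Z_\pm$.
Apply Lemma \ref{drop} at the scale $r=r_i/R$. For each sign, either
$A_{i+1}^\pm\le A_i^\pm-\theta$, or the mean of $|A_i^\pm-Z_\pm|$ over $Q_r$
is at most $\sigma$. The sequences $A_i^\pm$ are nonincreasing and bounded.
So for some $i\le C/\theta$ the second alternative holds for both signs.
Since $U$ is a bounded Lipschitz function of $(Z_+,Z_-)$, its variance over
$Q_r$ is then at most $C\sigma$. Splitting the integral at $|m|=1/\lambda$,
we find $E(\lambda r)^2\le C(\sigma\lambda^{-2}+\lambda)$ for $0<\lambda<1$.
It remains to take $\lambda=\sigma^{1/3}$ and $\sigma$ small.
\end{proof}

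\section{From small excess to H\"older continuity}

Near a constant state the system is almost linear, and we can use the
compactness argument of partial regularity theory \cite{GM}.

\begin{lemma}\label{decay}
There are $\varepsilon_0>0$ and $\lambda\in(0,\frac14)$, independent of $U$,
such that $E(1)\le\varepsilon_0$ implies $E(\lambda)\le\frac12E(1)$.
\end{lemma}

\begin{proof}
The minimizer $\bar U=(\bar v,\bar w)$ in $E(1)$ is a weighted mean of $U$,
so it lies in $\cK$. Put $V=U-\bar U$ and
$$
\eta(U)=\tfrac12(w-\bar w)^2+\int_{\bar v}^v\bigl(q(\bar v)-q(s)\bigr)\,ds.
$$
This function is uniformly convex on $\cK$ and comparable to $|V|^2$. By
\eqref{lag},
$$
\eta_t+\bigl((w-\bar w)(q(v)-q(\bar v))\bigr)_m=\nabla\eta\cdot\cL U.
$$
Multiply by $\zeta$ and integrate. The flux contributes $O(\int|V|^2\zeta)$.
On the right hand side we may assume by symmetry that $\zeta\ge\tilde\zeta$,
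and then
$$
\Delta(\zeta\nabla\eta)\cdot\Delta U\ge
\frac1C\,\tilde\zeta|\Delta V|^2-C|\Delta\zeta|\,|V|\,|\Delta V|.
$$
For $|m-\tm|\le1$, this is at least
$\zeta|\Delta V|^2/C-C|m-\tm|^2|V|^2\zeta$. For $|m-\tm|>1$, it is at least
$-C\zeta(|V|^2+|\tilde V|^2)$, and we use that
$\int_{|m-\tm|>1}\zeta K\,dm\le C\tilde\zeta$. Multiplying the resulting
differential inequality by $t+1$ and integrating in time, we arrive at
\begin{equation}\label{cacc}
\sup_{-\frac12\le t\le0}\int|V|^2\zeta+
\int_{-\frac12}^0\iint_{|m-\tm|\le1}\frac{|\Delta V|^2}{|m-\tm|^2}\,\zeta
\le CE(1)^2.
\end{equation}

Fix $\lambda\in(0,\frac14)$ and suppose that no $\varepsilon_0$ works. Then
there are solutions $U_n$ with $0<\varepsilon_n=E_n(1)\to0$ and
$E_n(\lambda)>\varepsilon_n/2$. Let $V_n=(U_n-\bar U_n)/\varepsilon_n$ and
$\mathcal F(U)=(-w,q(v))$. For every test function $\phi$ supported in
$\R\times(-\frac12,0)$,
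\begin{equation}\label{weak}
\iint\Bigl(V_n\phi_t+
\frac{\mathcal F(U_n)-\mathcal F(\bar U_n)}{\varepsilon_n}\,\phi_m\Bigr)
=\frac12\iiint\Delta V_n\,\Delta\phi\,K_n.
\end{equation}
By \eqref{cacc}, the sequence $V_n$ is bounded in $L^\infty_tL^2(\zeta)$ and
in $L^2_tH^{1/2}_{loc}$ for $-\frac12\le t\le0$. By \eqref{weak},
$\partial_tV_n$ is bounded in $L^2_tH^{-1}_{loc}$. By the Aubin--Lions lemma,
a subsequence converges to some $V_\infty$ in
$L^2([-B,B]\times[-\frac12,0])$ for every $B$. The weighted bound controls
the tails, so the convergence also holds in $L^1(\zeta\,dm\,dt)$.

We may assume that $\bar U_n\to(\bar v,\bar w)$, and that
$v_n(\cdot,t)\to\bar v$ in $L^1_{loc}$ for almost every $t$. Then
$|m-\tm|^2K_n\to\mu/(2\pi\bar v^2)$ boundedly and almost everywhere. Now we
pass to the limit in \eqref{weak}. The nonlinear part of the flux is
$O(\varepsilon_n|V_n|^2)$. For the pairs with $|m-\tm|\le1$ we use the weak
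$L^2_{loc}$ convergence of $\Delta V_n/(m-\tm)$, and for the others the
convergence in $L^1(\zeta\,dm\,dt)$. We find that the combinations
$f_\pm=V_\infty^{(2)}\mp c(\bar v)V_\infty^{(1)}$ solve
$$
\partial_tf_\pm\pm c(\bar v)\partial_mf_\pm
+\frac\mu{2\bar v^2}\Lambda f_\pm=0.
$$
Since $f_\pm\in L^\infty_tL^1(\zeta)$, this equation may be tested against
functions that are $O(\zeta)$ together with their derivatives. Poisson
integrals of test functions are of this kind. Hence $f_\pm$ is the shifted
Poisson integral of its values at almost any time in $(-\frac12,-\frac13)$.
It follows that $|V_\infty|+|\nabla V_\infty|\le C$ on
$[-1,1]\times[-\frac14,0]$.

Finally, take $\bar U_n+\varepsilon_nV_\infty(0,0)$ as a competitor in
$E_n(\lambda)$:
$$
\frac14<\frac{E_n(\lambda)^2}{\varepsilon_n^2}\le
\int_{-\lambda}^0\int_\R\frac{|V_n-V_\infty(0,0)|^2}{\lambda^2+m^2}\,dm\,dt.
$$
The region $|m|>1$ contributes at most $C\lambda$ by \eqref{cacc}. The
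contribution of $|m|\le1$ converges to the same integral for $V_\infty$,
which is at most $C\lambda$ by the Lipschitz bound. Here $C$ does not depend
on $\lambda$ or on the sequence, so we have a contradiction if $\lambda$ is
small.
\end{proof}

We can now finish the proofs. By Lemmas \ref{small} and \ref{decay}, there is
$r\ge r_{\varepsilon_0}$ such that $E(\lambda^jr)\le2^{-j}\varepsilon_0$ for
all $j\ge0$. So the mean oscillation of $U$ over $Q_s$ is at most $Cs^\beta$
for all $s\le1$, with a fixed $\beta\in(0,1)$. Since $U$ is continuous,
summation over dyadic scales gives
$$
\frac1{|Q_s|}\iint_{Q_s}|U-U(0,0)|\le Cs^\beta.
$$
Apply this to $U(m_0+\frac T2m,\,t_0+\frac T2t)$, where $U$ is the solution
from Section 5, $m_0\in\R$, and $\frac T2\le t_0<T$. Comparing overlapping
rectangles, we see that $v$ and $w$ are $C^\beta$ in $m$, uniformly on
$[\frac T2,T)$. The map $x\mapsto m$ is uniformly bi-Lipschitz, so the
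$C^\beta$ seminorms in $x$ of $\rho$ and $w$ are bounded. The same is then
true for $H\rho$ and for $u=w+\frac\mu2H\rho$. This contradicts Lemma
\ref{cont}, and Theorems \ref{thm1} and \ref{thm3} are proved.

\section{Concluding remarks}

The two regimes can already be seen in the linearized equations. Sound waves
on a background of density $\rho$ are overdamped if $\mu^2\rho^2>4p'(\rho)$
and oscillate if $\mu^2\rho^2<4p'(\rho)$. Only for $\gamma=3$ is this
distinction independent of $\rho$, which is why Theorem \ref{thm1} needs no
condition on the data. Our arguments do not cover solutions that visit both
regimes, or the borderline case $\gamma=3$, $\mu^2=4\kappa$, where the roots
$a_\pm$ coincide.

The main question left open is the formation of vacuum. For $\gamma=3$ and
$\mu^2\ne4\kappa$, it is now the only obstacle to global regularity for all
smooth data.

\section{Appendix}

Here we prove Lemma \ref{cont}. We use Calder\'on's commutator estimate
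\cite{Cal},
$$
\|[\Lambda,f]g\|_r\le C\|f'\|_{r_1}\|g\|_{r_2},\qquad
\frac1r=\frac1{r_1}+\frac1{r_2},\quad1<r,r_1,r_2<\infty,
$$
and the Gagliardo--Nirenberg inequality
$$
\|\partial^jf\|_r^r\le C\|f\|_\infty^{r-2}\|\partial^kf\|_{\dot H^{1/2}}^2,
\qquad r=\frac{2k+1}j,\quad1\le j\le k.
$$

\begin{proof}
Suppose that the quantities in the lemma are bounded. Fix $k\ge1$, write
$W=(\rho,u)$, and put
$$
D=\|\partial^kW\|_{\dot H^{1/2}},\qquad
X=\max_{1\le j\le k}\|\partial^jW\|_{(2k+1)/j}^{1/j}.
$$
Let $W^\flat$ be a mollification of $W$ at a small scale $\tau$. Then
$\|W-W^\flat\|_\infty\le C\tau^\beta$, while
$\|\partial^jW^\flat\|_\infty\le C_\tau$ and
$\|\partial^jW^\flat\|_2\le C_\tau\|W_x\|_2$ for $j\ge1$. Applying the
Gagliardo--Nirenberg inequality to $W-W^\flat$, we obtain, for every
$\varepsilon>0$,
\begin{equation}\label{X}
X^{2k+1}\le\varepsilon D^2+C_\varepsilon\|W_x\|_2^2.
\end{equation}

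Write $f\approx g$ if $\|f-g\|_{(2k+1)/(k+1)}\le CX^{k+1}$. Let
$$
R=\partial^k\rho,\qquad G=\partial^ku,\qquad B=G-\mu HR,\qquad
s=p'(\rho)/\rho^2.
$$
Since $Lu=-[\Lambda,u]\rho$, the Leibniz rule and Calder\'on's estimate give
$$
\partial^kLu\approx-[\Lambda,G]\rho
=G\Lambda\rho-[\Lambda,\rho]G-\rho\Lambda G\approx-\rho\Lambda G.
$$
Differentiate \eqref{ea}, and the second equation of \eqref{split} with
$a=\mu$. This yields
\begin{gather*}
D_tR+\rho G_x\approx0,\qquad D_tB+s\rho R_x\approx0,\\
D_tG+s\rho R_x+\mu\rho\Lambda G\approx0.
\end{gather*}
The energy $\mathcal E_k=\int(sR^2+\frac12G^2+\frac12B^2)$ is comparable to
$\|\partial^kW\|_2^2$. Using $2G_x=(G+B)_x+\mu\Lambda R$, we get
$$
\mathcal E_k'=-\int s\rho\,\bigl(R(G+B)\bigr)_x-\mu\int s\rho\,R\Lambda R
-\mu\int\rho\,G\Lambda G+O(X^{2k+1}).
$$
The first integral is $O(X^{2k+1})$ after an integration by parts. Each of
the weights $s\rho$ and $\rho$ can be written as $c_0+h^2$, where $c_0>0$ is
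a constant and $h$ is a smooth function of $\rho$. For $F=R$ or $F=G$,
$$
\int h^2F\Lambda F=\int hF\Lambda(hF)-\int hF[\Lambda,h]F\ge-CX^{2k+1}.
$$
So by \eqref{X},
$$
\mathcal E_k'\le-\frac{D^2}C+CX^{2k+1}\le C\|W_x\|_2^2\le C\mathcal E_1.
$$
Gronwall's inequality bounds $\mathcal E_1$ on $[0,T)$, and then all
$\mathcal E_k$ are bounded. The equations now give
$\|W_t\|_2\le C(1+\|W-W(\cdot,0)\|_2)$. Thus all Sobolev norms of
$W-W(\cdot,0)$ stay bounded, and the solution continues beyond $T$, which
contradicts the maximality of $T$.
\end{proof}

\end{document}
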